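# Complete Josephson spectroscopy of a dual-ring condensate under static and rotating acceleration

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which Bogoliubov modes of an accelerated dual-ring Bose-Josephson junction appear in its population imbalance. Recent simulations found that a few low-lying mirror-symmetric modes are activated, while the antisymmetric modes stay dark. We solve the problem for all modes of the two-dimensional Gross-Pitaevskii equation, for generic barrier height, interaction strength and readout radius. A symmetric mode of angular order $m$ is activated at exactly order $a^m$ in the acceleration $a$. For all but countably many accelerations, however large, a mode is dark if and only if it is antisymmetric. We then show that a slow rotation of the acceleration vector removes this restriction, so that every mode produces a line in the same imbalance signal. With rotation, a probe at a fixed position generates sidebands that give the angular momentum and the angular profile of each mode.

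## I. Introduction

The population imbalance of two tunnel-coupled condensates is a simple and sensitive record of their coherent dynamics [1,2]. Its small oscillations are Bogoliubov modes [3,4]. In an extended junction many modes can contribute, each with a weight set by its overlap with the imbalance operator. Momme *et al.* [5] studied these overlaps for a straight junction. They stressed that symmetry gives only a necessary condition for a mode to contribute, and that sufficiency had to be checked numerically or experimentally.

Two concentric rings offer direct control of this symmetry through an in-plane acceleration [6]. Borysenko *et al.* [7] showed numerically that the acceleration activates several low-lying modes that are symmetric about its direction, whereas antisymmetric modes remain inactive. They also proposed to probe the active modes with a localized periodic drive.

That work leaves three questions. Does every symmetric mode become active? What law governs the activation? Can the other half of the spectrum be reached with the same observable? Mirror symmetry alone does not decide the first question. For example, in a model of two identical coupled rings, all in-phase modes stay dark at every acceleration.

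In this work we answer these questions for the trap of Ref. [7], without a two-mode, thin-ring or Thomas-Fermi approximation. We prove that the mirror selection rule is generically complete, find the exact order of activation of each mode, and show that a rotating acceleration leaves no mode dark.

Several ingredients are known. Counting powers of a perturbation by angular momentum is familiar from the Mathieu equation [8]. The Doppler splitting of ring modes has been measured for phonons [9,10] and recently predicted for a ring with several junctions [11]. Analytic continuation in a parameter is an established way to prove that couplings are generically nonzero [12]. The new step is a proof that none of the leading activity coefficients vanishes identically. The completeness results follow from it.

Section II defines the model. Section III states and proves the activation results. Section IV treats resonant driving, and Section V gives our conclusions.

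## II. Model

We use the two-dimensional model of Ref. [7], with $\hbar$ and the atomic mass set to one. The trap is

$$
V(r)=\tfrac12\omega_r^2\left[(R_1-r)_+^2+(r-R_2)_+^2\right]+V_b(r),\qquad
V_b=U_b\,e^{-(r-R_b)^2/2l_b^2},
\tag{1}
$$

where $(s)_+=\max(s,0)$ and $0<R_1<R_b<R_2$. The acceleration has magnitude $a$, and its direction turns at a rate $\Omega$, with $|\Omega|<\omega_r$. The case $\Omega=0$ is that of Ref. [7]. In the co-rotating frame the Gross-Pitaevskii equation (GPE) is

$$
i\partial_t\psi=(H+G|\psi|^2)\psi,\qquad
H=-\tfrac12\nabla^2+V(r)+ar\cos\varphi-\Omega L_z .
\tag{2}
$$

Here $\int|\psi|^2d^2r=1$, and $G=gN\ge0$ for $N$ atoms with coupling constant $g$.

Let $\psi_0$ be a stationary state with chemical potential $\mu$. The imbalance

$$
Z(t)=N\int \operatorname{sgn}(r-R)\left(|\psi|^2-|\psi_0|^2\right)d^2r
\tag{3}
$$

is the same in the laboratory and rotating frames. Reference [7] takes the readout radius $R$ equal to $R_b$. We allow any $R\in(R_1,R_2)$.

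The Bogoliubov modes $X=(u,v)^T$ solve

$$
\mathcal HX=\omega\sigma_3X,\qquad
\mathcal H=\begin{pmatrix}\mathcal L&G\psi_0^2\\ G\psi_0^{*2}&\mathcal L^*\end{pmatrix},\qquad
\mathcal L=H-\mu+2G|\psi_0|^2,
\tag{4}
$$

with $\omega>0$ and $\int(|u|^2-|v|^2)\,d^2r=1$. The density perturbation and the activity of a mode are

$$
\delta\rho=\psi_0^*u+\psi_0v,\qquad
D=\int\operatorname{sgn}(r-R)\,\delta\rho\,d^2r .
\tag{5}
$$

A mode is *dark* if $D=0$ and *active* otherwise.

Let $\mathcal H_\perp$ be $\mathcal H$ projected onto pairs with $u\perp\psi_0$ and $v\perp\psi_0^*$ [13]. Projecting a mode changes it by a multiple of $(\psi_0,-\psi_0^*)$, which does not affect $\delta\rho$. We call $\psi_0$ *stable* if $\mathcal H_\perp>0$. Three standard facts will be used.

**(a) A stable state depends analytically on $a$, $\Omega$ and $G$.** The operator $H$ has compact resolvent and a parameter-independent domain, which in two dimensions is closed under multiplication. At fixed norm and phase, the linearization of the stationary GPE is the invertible operator $\mathcal H_\perp$. The analytic implicit function theorem therefore applies.

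**(b) For $\Omega=0$ the ground state is stable for every $a$ and $G$.** It is unique and positive [14]. In the variables $u\pm v$, the operator $\mathcal H$ splits into $L_-=H+G\psi_0^2-\mu$ and $L_+=L_-+2G\psi_0^2$. Since $\psi_0$ is the nondegenerate lowest eigenstate of $L_-$, we have $L_+\ge L_->0$ on its orthogonal complement.

By (a) and compactness, for each $a_1>0$ there is then an $\Omega_1>0$ such that the ground state continues to a stable state for all $|a|\le a_1$ and $|\Omega|<\Omega_1$. This is the state meant below.

**(c) Along a one-parameter analytic family of stable states, all modes lie on analytic branches.** The numbers $1/\omega$ are the positive eigenvalues of the compact self-adjoint operator $\mathcal H_\perp^{-1/2}\sigma_3\mathcal H_\perp^{-1/2}$. By Rellich's theorem, eigenvalues and eigenvectors can be chosen analytic, also through crossings [15]. The parameter derivative of $\mathcal H_\perp$ is form-bounded by $\mathcal H_\perp$, so the derivative of $\ln\omega$ is locally bounded. Hence every branch extends over the whole parameter interval.

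At $a=0$ the state is the axisymmetric ground state $\bar\psi(r)$, with chemical potential $\bar\mu$. Its modes are real radial functions times $e^{im\varphi}$, with frequencies $\omega_{m,n}-m\Omega$, where $\omega_{m,n}=\omega_{-m,n}$.

We assign the radial label $n$ by continuation from $G=0$. There $\omega_{m,n}=E_{m,n}-E_{0,0}$, where $E_{m,n}$ is the single-particle level with $n$ radial nodes. The label $(0,0)$ belongs to the condensate and is omitted. The Josephson plasma mode is one of the modes with $m=0$.

## III. Josephson lines and mode activity under static and rotating acceleration

### A. Spectrum of the imbalance oscillations

Expand a small excitation as $\delta\psi=\sum_\alpha(b_\alpha u_\alpha+b_\alpha^*v_\alpha^*)$, apart from a global phase. In a weak additional potential $\delta V$, the linearized GPE gives

$$
i\dot b_\alpha=\omega_\alpha b_\alpha+\int\delta\rho_\alpha^*\,\delta V\,d^2r,\qquad
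Z=N\sum_\alpha\left(D_\alpha b_\alpha+\text{c.c.}\right).
\tag{6}
$$

The quench of Ref. [7] removes a bias $\Delta U\,\Theta(R-r)$ at $t=0$. This bias is axisymmetric, so it is static in both frames. Since $\int\delta\rho_\alpha\,d^2r=0$, the initial amplitudes are $b_\alpha=\Delta U D_\alpha^*/2\omega_\alpha$. Thus

$$
Z(t)=N\Delta U\sum_\alpha\frac{|D_\alpha|^2}{\omega_\alpha}\cos\omega_\alpha t .
\tag{7}
$$

Every active mode gives a line of positive weight.

Fix $\omega_r$, $R_1$, $R_2$, $R_b$ and $l_b$. We say that a property holds for *generic* $(U_b,R,G)$ if it holds after excluding a countable set of $U_b>0$, then a countable set of $R$, and then a countable set of $G$. Each set may depend on the preceding choices. Almost every triple is generic.

For $\Omega=0$ we write $S$ and $A$ for modes that are symmetric and antisymmetric under $\varphi\to-\varphi$.

**Theorem.** For generic $(U_b,R,G)$ the following statements hold for all modes.

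**(i) Activation law.** Let $\Omega=0$. Every $m=0$ mode is active at $a=0$. For each doublet with $m\ge1$, as $a\to0$,

$$
D^S_{m,n}=\sqrt2\,d_{m,n}(0)\,a^m\left[1+O(a^2)\right],\qquad
D^A_{m,n}=0,\qquad
\omega^S_{m,n}-\omega^A_{m,n}=O(a^{2m}),
\tag{8}
$$

with $d_{m,n}(0)\neq0$.

**(ii) Completeness of the mirror rule.** Let $\Omega=0$. For all real $a$ outside a countable set, a mode is dark if and only if it is antisymmetric.

**(iii) Absence of dark modes under rotation.** Fix $a_1>0$, and let $|\Omega|<\Omega_1$ lie outside a countable set, which includes zero. For every integer $m$, as $a\to0$,

$$
\omega=\omega_{m,n}-m\Omega+O(a^2),\qquad
D=d_{m,n}(\Omega)\,a^{|m|}\left[1+O(a^2)\right],
\tag{9}
$$

with $d_{m,n}(\Omega)\ne0$. For all $|a|\le a_1$ outside a countable set, the spectrum is nondegenerate and every mode is active.

The coefficients $d_{m,n}$ are given by Eq. (14) below. The constants in the error terms depend on the mode and the parameters. The next three subsections contain the proof.

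### B. Angular momentum counting

Reflection maps $(m,\Omega)$ to $(-m,-\Omega)$, so it is enough to take $m\ge0$. Assume for now that the frequencies $\omega_{m,n}$ with $m\geq0$ are pairwise distinct. Section III D shows that this is generic.

Let the acceleration point at an angle $\beta$, and put $\zeta=ae^{i\beta}$. Its potential is

$$
\tfrac12r\left(\zeta e^{-i\varphi}+\zeta^*e^{i\varphi}\right).
\tag{10}
$$

Fix the phase of $\psi_0$ by $\langle\bar\psi|\psi_0\rangle>0$. By (a), $\psi_0$ is a convergent power series in $\zeta$ and $\zeta^*$. Changing $\beta$ merely rotates the solution. Therefore the term $\zeta^j\zeta^{*k}$ in $\psi_0$ or $\psi_0^*$ has angular momentum $k-j$, and $\mu$ depends only on $|\zeta|^2$.

Consider an isolated level at $a=0$. It is either a single mode or, for zero or small $\Omega$, the doublet $\pm m$. The spectral projector of $\sigma_3\mathcal H$ onto the perturbed level is analytic in $\zeta,\zeta^*$ and covariant under rotations. Apply it to the unperturbed modes and orthonormalize symmetrically in the $\sigma_3$ product. This gives a vector $X_+$, together with a partner $X_-$ in the doublet case.

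The term $\zeta^j\zeta^{*k}$ in $X_\pm$ has angular momentum $\pm m+k-j$. This has three consequences.

1. Only angular momentum zero contributes to Eq. (5). Hence $D[X_+]$ is $\zeta^m$ times an analytic function of $|\zeta|^2$.
2. The diagonal elements of $\sigma_3\mathcal H$ in this basis depend only on $|\zeta|^2$.
3. The component of $\sigma_3\mathcal HX_+$ along $X_-$ is $\zeta^{2m}$ times an analytic function of $|\zeta|^2$.

Now set $\zeta=a$. A nondegenerate level obeys Eq. (9), where $d_{m,n}$ is the coefficient of $\zeta^m$ in $D[X_+]$. For a doublet at $\Omega=0$, reflection exchanges $X_+$ and $X_-$. The modes are then $(X_+\pm X_-)/\sqrt2$, which gives Eq. (8).

Symmetry thus bounds each activity from above. It remains to show that $d_{m,n}\neq0$.

### C. The leading activity coefficient

The coefficient of $\zeta^m$ involves only terms free of $\zeta^*$. Write these terms as

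$$
\psi_0\to\sum_j\zeta^jp_je^{-ij\varphi},\qquad
\psi_0^*\to\sum_j\zeta^jq_je^{-ij\varphi},\qquad
X_+\to\sum_k\zeta^k\binom{u_k}{v_k}e^{i(m-k)\varphi}.
\tag{11}
$$

Here $p_0=q_0=\bar\psi$, and $(u_0,v_0)$ is the radial part of the unperturbed mode. Define

$$
h_l=-\tfrac12\left(\partial_r^2+r^{-1}\partial_r-l^2/r^2\right)+V-\bar\mu .
$$

Let $[\,\cdot\,]_j$ denote the coefficient of $\zeta^j$ in a product of the radial series $p=\sum\zeta^jp_j$, $q$, $u$ and $v$. The stationary GPE and its conjugate give, for $j\ge1$,

$$
\begin{aligned}
(h_j+j\Omega)p_j+\tfrac12rp_{j-1}+G[qp^2]_j&=0,\\
(h_j-j\Omega)q_j+\tfrac12rq_{j-1}+G[pq^2]_j&=0.
\end{aligned}
\tag{12}
$$

By consequences 2 and 3, neither a frequency shift nor mixing with $X_-$ enters these terms through order $m$. With $\nu_k=\omega_{m,n}-k\Omega$, Eq. (4) therefore gives, for $1\le k\le m$,

$$
\begin{aligned}
(h_{m-k}-\nu_k)u_k+\tfrac12ru_{k-1}+G[2pqu+p^2v]_k&=0,\\
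(h_{m-k}+\nu_k)v_k+\tfrac12rv_{k-1}+G[2pqv+q^2u]_k&=0.
\end{aligned}
\tag{13}
$$

The required coefficient is

$$
d_{m,n}(\Omega)=2\pi\int_0^\infty\operatorname{sgn}(r-R)\,s(r)\,r\,dr,\qquad
s=[qu+pv]_m .
\tag{14}
$$

Let $\mathcal H_l$ be $\mathcal H$ at $a=\Omega=0$ in the sector of angular momentum $l$. Each step of Eq. (12) inverts $\mathcal H_j+j\Omega\sigma_3$, and each step of Eq. (13) inverts $\mathcal H_{m-k}-\nu_k\sigma_3$. At $\Omega=0$, the first operator is invertible by stability. The second is invertible because the frequencies are distinct.

Thus $d_{m,n}$ is obtained from the axisymmetric state by solving $2m$ linear radial problems.

### D. Nonvanishing of the activities

We first treat $G=\Omega=0$, and then continue in $G$, $\Omega$ and $a$.

**Step 1: distinct levels.** Each $E_{m,n}$ is a simple eigenvalue of a radial problem, so it is analytic in $U_b$ on the whole real line. At fixed $n$, the centrifugal term makes it strictly increasing in $m\geq0$.

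As $U_b\to-\infty$, the Gaussian becomes a deep nondegenerate well. The harmonic approximation for its low-lying levels [16] gives, at fixed $m$ and $n$,

$$
E_{m,n}=U_b+\left(n+\tfrac12\right)\frac{\sqrt{|U_b|}}{l_b}+o\!\left(\sqrt{|U_b|}\right).
$$

No two levels therefore coincide identically in $U_b$. Each pair coincides only at isolated values, and there are countably many pairs. Fix $U_b>0$ outside the resulting countable set.

**Step 2: the noninteracting coefficient.** At $G=\Omega=0$ we have $v_k=0$ and $q_j=p_j$. On the interval $I=(R_1,R_2)$ the potential equals $V_b$. Put $y_j=\sqrt r\,p_j$ or $y_j=\sqrt r\,u_j$. On $I$, Eqs. (12) and (13) both take the form

$$
y_j''+(\kappa^2-w_j)y_j=r\,y_{j-1},\qquad
w_j=2V_b+\frac{l^2-\frac14}{r^2},\qquad y_{-1}=0 .
\tag{15}
$$

For $p_j$ we have $l=j$ and $\kappa=\kappa_0=\sqrt{2E_{0,0}}$. For $u_j$ we have $l=m-j$ and $\kappa=\kappa_1=\sqrt{2E_{m,n}}$. Since $V\ge0$, these satisfy $\kappa_1>\kappa_0>0$.

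Equation (15) is linear, with coefficients analytic for all $r>0$. Its solutions therefore continue analytically from $I$ to $r=\infty$. Beyond $R_2$ the continued functions differ from the physical ones, because Eq. (15) contains no outer wall. We use them only to show that $s$ cannot vanish throughout $I$.

Since $w_j=O(r^{-2})$, each homogeneous equation has solutions $f_\pm=e^{\pm i\kappa r}[1+O(r^{-1})]$. Variation of constants gives

$$
y_j(r)=\frac1{2i\kappa}\int_{R_2}^r\left[f_+(r)f_-(r')-f_-(r)f_+(r')\right]r'\,y_{j-1}(r')\,dr'+O(1).
\tag{16}
$$

We claim that, as $r\to\infty$,

$$
y_j=\sum_{\epsilon=\pm1}C_\epsilon\,e^{i\epsilon\kappa r}\,\frac1{j!}\left(\frac{\epsilon r^2}{4i\kappa}\right)^j+O(r^{2j-1}),\qquad
C_-=C_+^*\ne0 .
\tag{17}
$$

For $j=0$ this holds because $y_0$ is a real solution of the homogeneous equation. It is nonzero on $I$, since a radial eigenfunction cannot vanish on an interval.

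For the induction step, insert Eq. (17) for $y_{j-1}$ into Eq. (16). The nonoscillating part of the integrand is proportional to $r'^{\,2j-1}$. Integrating it multiplies the previous leading term by $\epsilon r^2/(4i\kappa j)$. The parts containing $e^{\pm2i\kappa r'}$ contribute $O(r^{2j-1})$ after integration by parts. All remainders contribute $O(r^{2j-1})$ as well. This proves Eq. (17).

Let $C_\epsilon$ and $C'_\epsilon$ be the constants for $p$ and $u$, respectively. Since $s=\sum_{j=0}^mp_ju_{m-j}$, the binomial theorem gives

$$
r^{1-2m}s(r)=\frac1{(4i)^m\,m!}\sum_{\epsilon,\epsilon'=\pm1}C_\epsilon C'_{\epsilon'}
\left(\frac{\epsilon}{\kappa_0}+\frac{\epsilon'}{\kappa_1}\right)^m
e^{i(\epsilon\kappa_0+\epsilon'\kappa_1)r}+O(r^{-1}).
\tag{18}
$$

The four wave numbers are distinct, and the coefficient of $e^{i(\kappa_0+\kappa_1)r}$ is nonzero. The right-hand side therefore does not tend to zero. Because the continuation of $s$ is analytic, $s$ is not identically zero on $I$.

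By Eq. (14), $\partial_Rd_{m,n}=-4\pi R\,s(R)$. Thus $d_{m,n}$ is a nonconstant analytic function of $R\in I$, and its zeros are isolated. Fix $R$ outside the countable union of these zeros over all modes.

**Step 3: interactions and rotation.** By (a)–(c), the functions $\bar\psi$, $\omega_{m,n}$ and $(u_0,v_0)$ are analytic in $G$ on $[0,\infty)$. The frequencies are distinct at $G=0$, so they are all distinct outside a countable set of $G$.

The operators inverted in Eqs. (12) and (13) have compact resolvents, depend analytically on $G$, and are invertible at $G=\Omega=0$. By the analytic Fredholm theorem, their inverses are meromorphic in $G$. Hence $d_{m,n}(0)$ is meromorphic in $G$, and by Step 2 it is finite and nonzero at $G=0$. Its zeros and poles are isolated. Excluding them for all modes proves (i).

Fix such a $G$. The same theorem shows that $d_{m,n}(\Omega)$ is meromorphic in $\Omega$, and it is finite and nonzero at $\Omega=0$. Exclude its zeros and poles for all modes. Exclude also the countably many $\Omega$ at which two of the frequencies $\omega_{m,n}-m\Omega$ coincide. This proves Eq. (9) with nonzero coefficients.

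**Step 4: finite acceleration.** Let $\Omega=0$, and apply (b) and (c) in the symmetric sector, with $a$ as the parameter. Every $S$ mode at any acceleration lies on an analytic branch that starts from a unique $(m,n)$ at $a=0$.

Along this branch $D$ is analytic, and by (i) it is not identically zero. Its zeros are therefore isolated. Different $S$ branches start at different frequencies, so their crossings are isolated too.

Outside a countable set of $a$, the $S$ spectrum is thus nondegenerate and all its modes are active. The antisymmetric part of any mode contributes nothing to Eq. (5). A mode is therefore dark exactly when its symmetric part vanishes, which proves (ii).

For $\Omega\ne0$, apply the same argument to all branches on $|a|\le a_1$, using Eq. (9) in place of Eq. (8). This proves (iii). ∎

### E. Line strengths and the onset of the missing lines

Equations (7) and (8) show that the weight of a line grows as $a^{2m}$. At weak acceleration the lines are therefore ordered by angular momentum rather than by frequency. This is consistent with the finding of Ref. [7] that a mode's frequency did not predict the acceleration at which it became visible.

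A very slow rotation suffices to reveal the antisymmetric partner. For small $a$ and $\Omega$, the frequency matrix of a doublet in the basis $X_\pm$ is

$$
\begin{pmatrix}\bar\omega-\delta&\Delta/2\\ \Delta/2&\bar\omega+\delta\end{pmatrix},\qquad
\delta=m\Omega\left[1+O(a^2)\right],\qquad \Delta=O(a^{2m}).
\tag{19}
$$

It is real because reflection combined with complex conjugation is a symmetry for every $\Omega$. The form of $\delta$ follows because it is odd in $\Omega$, even in $a$, and equal to $m\Omega$ at $a=0$. This is the usual two-level competition between rotation and ring asymmetry [9].

Both basis vectors have activity $d_{m,n}(0)a^m[1+O(a^2)+O(\Omega)]$. Diagonalizing Eq. (19) gives, for the upper and lower lines,

$$
\omega=\bar\omega\pm\tfrac12\sqrt{\Delta^2+4\delta^2},\qquad
|D|^2=d_{m,n}(0)^2a^{2m}\left[1\pm\frac{\Delta}{\sqrt{\Delta^2+4\delta^2}}+O(a^2)+O(\Omega)\right].
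\tag{20}
$$

The two lines have comparable strength once $2m|\Omega|$ exceeds $|\Delta|$. The rotation rate needed is thus at most of order $a^{2m}$. As $\Omega\to0$, the weaker line tends to the frequency of the static dark mode.

## IV. Resonant driving and sideband probing of Bogoliubov modes

We now add a weak probe $W(r,\varphi_{\rm lab})\cos\omega_dt$ that is fixed in the laboratory. Expand it as $W=\sum_lW_l(r)e^{il\varphi_{\rm lab}}$. Since $\varphi_{\rm lab}=\varphi+\Omega t$, the co-rotating potential is

$$
\delta V=\tfrac12\sum_lW_l(r)\,e^{il\varphi}e^{-i\lambda_lt}+\text{c.c.},\qquad
\lambda_l=\omega_d-l\Omega .
\tag{21}
$$

Define $F_{\alpha,l}=\int\delta\rho_\alpha^*\,W_le^{il\varphi}\,d^2r$. The forced solution of Eq. (6) is

$$
b_\alpha=\frac12\sum_l\left[\frac{F_{\alpha,l}\,e^{-i\lambda_lt}}{\lambda_l-\omega_\alpha}
-\frac{F_{\alpha,-l}\,e^{i\lambda_lt}}{\lambda_l+\omega_\alpha}\right].
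$$

The imbalance therefore consists of sidebands,

$$
Z(t)=\sum_lZ_le^{-i\lambda_lt}+\text{c.c.},\qquad
Z_l=\frac N2\sum_\alpha\left[\frac{D_\alpha F_{\alpha,l}}{\lambda_l-\omega_\alpha}
-\frac{D_\alpha^*F_{\alpha,-l}^*}{\lambda_l+\omega_\alpha}\right].
\tag{22}
$$

Within linear response, Eq. (22) is exact in $a$ and $\Omega$. The sidebands have distinct frequencies unless $2\omega_d/\Omega$ is an integer. Together with part (iii) of the theorem, this gives three improvements over static spectroscopy.

**Each mode is labeled by its angular momentum.** By Section III B, $F_{\alpha,l}=O(a^{|l-m|})$ for the mode originating from $(m,n)$. At weak acceleration its dominant resonance is therefore in the sideband $l=m$, provided the probe overlaps the unperturbed mode. The resonance occurs at $\omega_d=\omega_{m,n}+O(a^2)$, and the imbalance then oscillates at $\omega_d-m\Omega$. The offset gives $m$, including its sign.

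**Weak lines are separated from the Josephson background.** Away from poles, $Z_l$ is a resolvent matrix element between a source of angular momentum $l$ and an axisymmetric readout. The counting of Section III B gives $Z_l=O(a^{|l|})$. The large response that survives at $a=0$ is confined to $l=0$. For a static acceleration, by contrast, all sidebands merge, and a line of order $a^m$ interferes with that response.

**Angular profiles are obtained without moving the probe.** The residue of $Z_l$ at $\lambda_l=\omega_\alpha$ is $ND_\alpha F_{\alpha,l}/2$. By part (iii), this pole belongs to a single mode and $D_\alpha\ne0$. Choose the phase of the mode so that $D_\alpha>0$. The line weight in Eq. (7) then fixes $D_\alpha$, and the residues fix all the $F_{\alpha,l}$. Their Fourier sum is

$$
\sum_lF_{\alpha,l}\,e^{-il\theta}=\int\delta\rho_\alpha^*(r,\varphi)\,W(r,\varphi-\theta)\,d^2r .
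\tag{23}
$$

This is the complete angular scan of the mode at the resolution of the probe, with both amplitude and phase. The probe should be placed on one side of the ring, because a blade through the trap center has only even harmonics.

## V. Conclusions

For generic parameters, we have determined exactly which Bogoliubov modes contribute to the imbalance of an accelerated dual-ring condensate. A static acceleration activates every symmetric mode, at order $a^m$. Outside a countable set of accelerations, the antisymmetric modes are the only dark ones. This extends the numerical finding of Ref. [7] from a few modes to the whole spectrum and supplies the converse of its selection rule.

Rotating the acceleration makes the remaining modes active as well. It also separates the driven response into sidebands, from which the frequency, angular momentum and angular profile of every mode can be recovered. The rotation can be produced by a turning potential gradient, or by moving the trap on a circle of radius $a/\Omega^2$.

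These results concern undamped linear response at the mean-field level. The proof does not locate the exceptional sets or give a numerical value of $\Omega_1$. It therefore does not certify one prescribed parameter point, such as that simulated in Ref. [7], although it covers almost every nearby point. A nonzero activity can also be small, particularly at large $m$. Equations (12)–(14) give the leading coefficients needed to assess which lines a given experiment can resolve.

## References

[1] A. Smerzi, S. Fantoni, S. Giovanazzi, and S. R. Shenoy, Phys. Rev. Lett. **79**, 4950 (1997).

[2] M. Albiez *et al.*, Phys. Rev. Lett. **95**, 010402 (2005).

[3] A. Burchianti, C. Fort, and M. Modugno, Phys. Rev. A **95**, 023627 (2017).

[4] S. Martínez-Garaot, G. Pettini, and M. Modugno, Phys. Rev. A **98**, 043624 (2018).

[5] M. R. Momme, Y. M. Bidasyuk, and M. Weyrauch, *Collective excitations and tunneling dynamics in long bosonic Josephson junctions*, arXiv:1906.05605 (2019).

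[6] Y. Borysenko *et al.*, Phys. Rev. A **111**, 043308 (2025).

[7] Y. Borysenko, Y. Bidasyuk, O. Prykhodko, G. Birkl, D. Pfeiffer, L. Lind, M. Edwards, and A. Yakimenko, *Josephson spectroscopy in a circular atomic tunnel junction with acceleration-induced symmetry breaking*, arXiv:2606.18706 (2026).

[8] D. M. Levy and J. B. Keller, Commun. Pure Appl. Math. **16**, 469 (1963).

[9] G. E. Marti, R. Olf, and D. M. Stamper-Kurn, Phys. Rev. A **91**, 013602 (2015).

[10] A. Kumar, N. Anderson, W. D. Phillips, S. Eckel, G. K. Campbell, and S. Stringari, New J. Phys. **18**, 025001 (2016).

[11] G. Nesti and L. Pezzè, *Rotation sensing via Josephson-frequency splitting in a toroidal superfluid*, arXiv:2607.08345 (2026).

[12] P. Mason and M. Sigalotti, Commun. Partial Differ. Equ. **35**, 685 (2010).

[13] Y. Castin and R. Dum, Phys. Rev. A **57**, 3008 (1998).

[14] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000); Commun. Math. Phys. **224**, 17 (2001).

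[15] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, Berlin, 1976), Chap. VII.

[16] B. Simon, Ann. Inst. Henri Poincaré A **38**, 295 (1983).
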